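\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\C{{\mathcal C}}
\def\lam{\lambda}
\def\eps{\varepsilon}
\def\kmax{\kappa_{\max}}
\newcommand{\sca}[1]{\langle #1\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The $L_p$-affine isoperimetric problem for $p<-n$\\ and entropy inequalities.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ellipsoids are the extremal bodies of the $L_p$-affine isoperimetric inequality when $p>-n$. For $p<-n$ the inequality is known only with a non-sharp constant. We show that in high dimension ellipsoids are not extremal for any $p<-n$, and that they miss the infimum by an exponential factor. We prove that the best dimension-free constant is the same for convex bodies and for log-concave functions, and we identify it with the best constant in a comparison between the deficits of the reverse log-Sobolev and Blaschke-Santal\'o inequalities. It lies strictly between the Mahler constant and the Gaussian one. The main tool is a construction, by optimal transport, of convex bodies whose centro-affine curvature is nowhere much larger than its mean. Such bodies exist near every convex body.
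\end{abstract}

\section{Introduction.}

This paper is about the one range of the $L_p$-affine isoperimetric inequality in which the extremal bodies are unknown. We begin by recalling the inequality. Let $L\subset\R^n$ be a convex body of class $C^2_+$ with the origin in its interior, with support function $h_L$ and curvature function $f_L$. Its centro-affine curvature is
\[
\kappa_L(u)=\frac1{h_L(u)^{n+1}f_L(u)},\qquad u\in S^{n-1}.
\]
Equivalently, $\kappa_L(u)=(|B|/|\mathcal E_u|)^2$, where $B$ is the Euclidean unit ball and $\mathcal E_u$ is the ellipsoid centered at $0$ that osculates $L$ at the point with normal $u$. We write $\kmax(L)$ for the maximum of $\kappa_L$. The $L_p$-affine surface area \cite{Lutwak,SW} is
\[
as_p(L)=\int_{S^{n-1}}\kappa_L^{\lam}\,h_Lf_L\,du,\qquad \lam=\frac p{n+p}.
\]
The integral equals $n|L|$ for $\lam=0$ and $n|L^\circ|$ for $\lam=1$. Among bodies of given volume with centroid at $0$, ellipsoids maximize $as_p$ for $p>0$ and minimize it for $-n<p<0$ \cite{Lutwak,WY}. The remaining range $p<-n$ corresponds to $\lam>1$. There H\"older's inequality gives
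\begin{equation}\label{holder}
as_p(L)\ge n\,|L|^{1-\lam}|L^\circ|^{\lam},
\end{equation}
and Werner and Ye \cite{WY} combined this with the Bourgain-Milman inequality \cite{BM} to get a lower bound in terms of $|L|$ alone. That bound is not sharp; see \cite{Fox} for a recent account.

Caglar, Fradelizi, Gu\'edon, Lehec, Sch\"utt and Werner \cite{CFGLSW} extended this theory to convex functions $\psi$, by setting
\[
as_\lam(\psi)=\int_{X_\psi}e^{(2\lam-1)\psi-\sca{x,\nabla\psi}\lam}\,(\det\nabla^2\psi)^\lam\,dx ,
\]
where $X_\psi$ is the set on which the Hessian exists and is invertible. For $\lam\le1$ they obtained sharp inequalities, with Gaussian extremizers. For $\lam>1$ they proved, under a regularity assumption, that
\begin{equation}\label{funct}
as_\lam(\psi)\ge c^{\,n\lam}\Big(\int e^{-\psi}\Big)^{1-2\lam}
\end{equation}
with an unspecified constant $c>0$. Gaussians give equality for $c=2\pi$.

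There are good reasons to expect that \eqref{funct} holds with $c=2\pi$ when $\lam$ is large, that is, when $p$ is close to $-n$. First, a formal expansion at $|x|^2/2$, in the direction of a Hermite polynomial of degree $k\ge1$, gives a second variation proportional to $(k-2)\big((\lam-1)(k-2)-1\big)$. This is non-negative for all $k$ once $\lam\ge2$. Secondly, in the limit $\lam\to\infty$ the inequality for bodies becomes
\begin{equation}\label{sturm}
\kmax(L)\,|L|^2\ge|B|^2 ,
\end{equation}
which says that some $\mathcal E_u$ has volume at most $|L|$. In the plane this is true, by Sturm's comparison theorem for the equation $x''=-\kappa_Lx$ of the boundary curve. Our first result is that the expectation is wrong, for all $p<-n$ at once.

\begin{theo}\label{main}
For every sufficiently large $n$ there is a convex body $L\subset\R^n$ of class $C^\infty_+$ such that $\kmax(L)|L|^2\le0.72^n|B|^2$. Consequently, for every $p<-n$,
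\[
\frac{as_p(L)}{as_p(B)}\le 0.72^{\frac{np}{n+p}}\left(\frac{|L|}{|B|}\right)^{\frac{n-p}{n+p}}.
\]
The same holds for an origin-symmetric body, with $0.87$ in place of $0.72$.
\end{theo}

The construction also tells us what the best constant $c_\lam$ in \eqref{funct} is. In \cite{CFGLSW}, the reverse log-Sobolev inequality of \cite{AKSW} is derived from the functional Blaschke-Santal\'o inequality, and the proof shows that the deficit $\delta_{LS}$ of the former dominates the deficit $\delta_{BS}$ of the latter. In Theorem \ref{formula} we prove that $c_\lam$ is the largest constant for which the opposite comparison
\begin{equation}\label{deficits}
(2\lam-1)\,\delta_{BS}\le(\lam-1)\,\delta_{LS}+n\lam\log\frac{2\pi}{c_\lam}
\end{equation}
holds in all dimensions. We also prove that $c_\lam/2\pi$ is the limit, as $n\to\infty$, of the best constants for convex bodies.

The Mahler conjecture has recently been settled \cite{OA1,OA2}, and with \eqref{holder} it gives $c_\lam\ge e$. Theorem \ref{lower} improves the Mahler bound when the two deficits are close. Altogether we obtain, in Corollary \ref{bounds},
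\[
e<c_\lam<4.52\quad\text{for all }\lam>1,\qquad \lim_{\lam\to1}c_\lam=e .
\]
Thus the answer is given neither by the Gaussian constant nor by the Mahler constant. We do not compute the numerical value of $c_\lam$, nor the least dimension in which \eqref{sturm} fails.

Finally, Theorem \ref{universal} shows that the phenomenon is universal. Near every convex body there is one for which \eqref{holder} is an equality up to a factor $e^{o(n)}$.

The interpretation of $L_p$-affine surface areas as divergences, which underlies Section \ref{sec:formula}, comes from \cite{PW,Werner,CW}. Concentration of measure was first used to produce subsets with large affine surface area by Giladi, Huang, Sch\"utt and Werner \cite{GHSW}, who intersect a body with a ball. Here the curvature has to be controlled at every point, and we do this by a minimax argument and optimal transport. The recent preprints \cite{OA1,OA2,OA3} are used only in Section \ref{sec:mahler}.

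\subsection{Notations}

The letters $C,c$ denote positive absolute constants. We identify probability measures with their densities, and write $S(\rho)=-\int\rho\log\rho$ for the entropy and $H(\rho\mid\mu)=\int\rho\log(\rho/\mu)$ for the relative entropy. The standard Gaussian measure is $\gamma_n$. Second derivatives of convex functions are taken in the sense of Alexandrov. For a support function $h$ we let $Q_h(u)$ be the Hessian of $h$ restricted to $u^\perp$, so that $f_L=\det Q_{h_L}$. We use that $n!\,|B|^2=(2\pi)^ne^{o(n)}$.

Given two probability densities $\rho_1,\rho_2$, there is a convex function $g$ whose gradient pushes $\rho_1$ to $\rho_2$. Then $\nabla g^*$ pushes $\rho_2$ to $\rho_1$, and $\rho_1=\rho_2(\nabla g)\det\nabla^2g$ holds $\rho_1$-almost everywhere \cite{Brenier,McCann}. We call $\nabla g$ the Brenier map. If $\rho_2$ is supported in $RB$, we may take $g$ finite and $R$-Lipschitz on $\R^n$.

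Let $\C_n$ be the class of Legendre transforms $\psi=\varphi^*$ of convex functions $\varphi:\R^n\to\R$ such that $\int e^{-\varphi}<\infty$ and $\det\nabla^2\varphi>0$ almost everywhere. We consider \eqref{funct} on this class. For $\psi\in\C_n$ put
\[
Z=\int e^{-\psi},\quad Z^*=\int e^{-\varphi},\quad \mu=\frac{e^{-\psi}}Z,\quad \nu=\frac{e^{-\varphi}}{Z^*},\quad \rho=(\nabla\varphi)_\#\nu .
\]
Thus $\rho$ is the moment measure of $\nu$ \cite{CK}. By McCann's change of variables \cite{McCann}, it has density $e^{-\varphi(\nabla\psi)}\det\nabla^2\psi/Z^*$ on $X_\psi$. We say that $\psi$ is \emph{tame} if $\rho$ has finite moments of all orders. Integration by parts shows that $\rho$ is centered and that $\int\sca{y,\nabla\varphi}\,d\nu=n$. Hence $\int\psi\,d\rho=n-\int\varphi\,d\nu$, and
\begin{align}
\log(ZZ^*)&=\big(S(\nu)-n\big)+\Big(\log Z+\int\psi\,d\rho\Big),\label{id1}\\
H(\rho\mid\mu)&=\log Z+\int\psi\,d\rho-S(\rho).\label{id2}
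\end{align}
The deficits in \eqref{deficits} are
\[
\delta_{BS}=\log\frac{(2\pi)^n}{ZZ^*},\qquad
\delta_{LS}=2\big(S(\gamma_n)-S(\nu)\big)-\int\log\det\nabla^2\varphi\,d\nu .
\]
Since the last integral equals $S(\rho)-S(\nu)$, we have $H(\rho\mid\mu)=\delta_{LS}-\delta_{BS}$.

\section{Convex bodies with small centro-affine curvature.}

\subsection{A general construction.}

In this section and in Section \ref{sec:universal}, $n$ is larger than a suitable absolute constant, and
\[
\sigma=n^{1/16},\qquad \tau=n^{1/8},\qquad t=n^{1/4},\qquad \eps=n^{-1/8}=\frac{\sigma^2}{\tau^2}=\frac\tau t .
\]
For a compact set $A$ we write $\widehat A=\conv(A)+tB$.

\begin{defn}
A probability density $\rho$ on $\R^n$ is \emph{concentrated} if it has finite entropy, its barycenter lies in $\sigma B$, and $\Var_\rho F\le\sigma^2$ for every convex $1$-Lipschitz function $F$.
\end{defn}

If $\rho$ is concentrated and $\rho(A)\ge1/2$, Chebyshev's inequality for linear functions gives $h_A\ge-3\sigma$ on $S^{n-1}$. Therefore
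\begin{equation}\label{inball}
h_{\widehat A}\ge t/2\quad\text{on }S^{n-1}.
\end{equation}

\begin{prop}\label{round}
Let $\rho$ be concentrated and let $K\subset2nB$ be a compact convex set with $\rho(K)\ge1-\eps$. Suppose that $|(\widehat A)^\circ|\le r$ for every compact $A\subset K$ with $\rho(A)\ge1-5\eps$. Then there is a convex body $L$ of class $C^\infty_+$, with $0$ in its interior, such that
\[
L\subset(1+6\eps)\widehat K,\qquad |L^\circ|\le r,\qquad
\kmax(L)\le r\exp\big(-S(\rho)+Cn^{7/8}\log n\big).
\]
If $K$ is origin-symmetric, $L$ may be taken origin-symmetric.
\end{prop}

\begin{proof}
For a positive support function $h$ put
\[
\ell_h=\log\det Q_h+(n+1)\log h .
\]
This is concave in $h$, and $\ell_{h_L}=-\log\kappa_L$. Let $\mathcal H$ be the set of smooth positive support functions with
\[
Q_h>0,\qquad h\le h_K+t+3\tau,\qquad \frac1n\int_{S^{n-1}} h^{-n}\le r .
\]
It is a convex set. By \eqref{inball}, the corresponding bodies lie in $(1+6\eps)\widehat K$. If $K$ is symmetric, replacing $h\in\mathcal H$ by its even part stays in $\mathcal H$ and does not decrease $\min\ell_h$. So it suffices to prove that
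\begin{equation}\label{goal}
M:=\sup_{h\in\mathcal H}\ \min_{S^{n-1}}\ell_h\ \ge\ S(\rho)-\log r-Cn^{7/8}\log n .
\end{equation}

\emph{Step 1: regularization.} Call $h$ admissible if it is the support function of a body of the form $D+tB$ with $D$ convex, and
\[
t/2\le h\le h_K+t+2\tau,\qquad \frac1n\int_{S^{n-1}} h^{-n}\le r .
\]
For instance $h_{\widehat K}$ is admissible. An admissible $h$ satisfies $Q_h\ge t\,\mathrm{Id}$, so $\ell_h\ge0$ almost everywhere.

Fix a smooth probability density $\omega$ on $SO(n)$, supported where $\|R-\mathrm{Id}\|\le\tau/2n$, and put $\bar h(u)=\int h(Ru)\,d\omega(R)$. If $h$ is admissible, then $\bar h\in\mathcal H$, because $h_K$ is $2n$-Lipschitz and $x\mapsto x^{-n}$ is convex. Fatou's lemma, applied to second difference quotients, gives $Q_{\bar h}(u)\ge\int R^{-1}Q_h(Ru)R\,d\omega(R)$. Hence, by Jensen's inequality,
\begin{equation}\label{smooth}
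\ell_{\bar h}(u)\ge\int\ell_h(Ru)\,d\omega(R)\qquad\text{for all }u\in S^{n-1}.
\end{equation}

\emph{Step 2: duality.} We may assume that $M<\infty$. The continuous functions on $S^{n-1}$ that lie below some $\ell_h$, $h\in\mathcal H$, form a non-empty convex set. It is disjoint from the open convex set of functions with minimum larger than $M$. By the Hahn-Banach theorem there is a probability measure $\eta_0$ on $S^{n-1}$ such that $\int\ell_h\,d\eta_0\le M$ for all $h\in\mathcal H$. Let $\eta$ be the image of $\omega\otimes\eta_0$ under $(R,u)\mapsto Ru$. It has a bounded density, and \eqref{smooth} gives
\begin{equation}\label{dual}
\int\ell_h\,d\eta\le M\qquad\text{for every admissible }h.
\end{equation}

\emph{Step 3: a family of admissible bodies.} Let $\zeta$ be the law of $su$, where $s$ is uniform on $[1,2]$ and $u$ is independent of $s$ with law $\eta$. Its density is $\zeta(su)=s^{1-n}\eta(u)$. Let $\nabla g$ be the Brenier map from $\rho$ to $\zeta$, with $g$ convex and $2$-Lipschitz. Put $m=\int g\,d\rho$ and
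\[
A=\{x\in K:\ |g(x)-m|\le\tau\},\qquad G(y)=\max_{x\in A}\big(\sca{x,y}-g(x)\big).
\]
By Chebyshev's inequality, $\rho(A)\ge1-5\eps$. For $s\in[1,2]$ and $x\in A$ let
\[
r_s(x)=t+\frac{m+\tau-g(x)}s\in[t,t+2\tau].
\]
The convex hull of the balls $x+r_s(x)B$, $x\in A$, has support function
\[
h_s(u)=t+\frac{G(su)+m+\tau}s,\qquad u\in S^{n-1}.
\]
This body has $tB$ as a summand, contains $\widehat A$, and is contained in $K+(t+2\tau)B$. So $h_s$ is admissible.

Suppose that $G$ is twice differentiable at $su$. Then $x=\nabla G(su)$ belongs to $A$, and $G(su)=\sca{x,su}-g(x)$. Differentiating $h_s$ twice along great circles, we find
\[
Q_{h_s}(u)=s\,\nabla^2G(su)\big|_{u^\perp}+r_s(x)\,\mathrm{Id}.
\]
Put $q(su)=\sca{\nabla^2G(su)u,u}$. Fischer's inequality for positive semi-definite matrices yields
\begin{equation}\label{fischer}
q(su)\,\det Q_{h_s}(u)\ge s^{n-1}\det\nabla^2G(su).
\end{equation}

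\emph{Step 4: the estimate.} Let $E$ be the set of points $y$ at which $g^*$ is differentiable and $\nabla g^*(y)\in A$. Then $\zeta(E)=\rho(A)$, and $G=g^*$ on $E$. So $G$ and $g^*$ have the same Hessian almost everywhere on $E$. By the Monge-Amp\`ere equation, the right-hand side of \eqref{fischer} equals $\eta(u)/\rho(\nabla g^*(y))$ for $\zeta$-almost every $y=su\in E$. As $h_s\ge1$, at these points
\[
\ell_{h_s}(u)\ge\log\big(\eta(u)h_s(u)^n\big)-\log\rho(\nabla g^*(y))-\log q(y).
\]
Outside $E$ we use $\ell_{h_s}\ge0$. Integrating \eqref{dual} over $s$, we get
\begin{equation}\label{three}
M\ge\int_E\log(\eta h_s^n)\,d\zeta-\int_A\rho\log\rho-\int\log(1+q)\,d\zeta .
\end{equation}
We bound the three terms in turn.

Since $d\zeta=\eta(u)\,du\,ds$ and $\int h_s^{-n}du\le nr$, Jensen's inequality shows that the first term is at least $\zeta(E)\log\big(\zeta(E)/nr\big)$. Moreover $r\ge|(\widehat K)^\circ|\ge n^{-Cn}$ and $\zeta(E)\ge1-5\eps$. So the first term is at least $-\log r-C\eps n\log n$.

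For the second term, let $a=\rho(A^c)\le5\eps$, and compare $\rho$ on $A^c$ with the probability density $e^{-|x|}/(n!|B|)$. Jensen's inequality gives
\[
-\int_{A^c}\rho\log\rho\le a\log\frac1a+a\log(n!|B|)+\int|x|\,d\rho\le C\eps n\log n,
\]
where we used $\int|x|^2d\rho\le(n+1)\sigma^2$. So the second term is at least $S(\rho)-C\eps n\log n$.

Finally, $s\mapsto G(su)$ is convex and $2n$-Lipschitz. Hence $\int_1^2q(su)\,ds\le4n$, and the last integral in \eqref{three} is at most $\log(1+4n)$. This proves \eqref{goal}.
\end{proof}

\subsection{Product measures.}

To apply Proposition \ref{round} we need a value of $r$. It comes from the following inequality, which belongs to the theory of moment measures \cite{CK,Sa}. We include its short proof.

\begin{lem}\label{transport}
Let $\psi\in\C_n$. Let $\nu_1$ be a probability density with bounded support and finite entropy, and let $T$ be the Brenier map from $\nu$ to $\nu_1$. Then
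\[
S(\nu_1)\le S(\nu)-n+\int\sca{\nabla\varphi,T}\,d\nu .
\]
\end{lem}

\begin{proof}
By the Monge-Amp\`ere equation,
\[
S(\nu_1)-S(\nu)=\int\log\det\nabla T\,d\nu\le\int(\operatorname{div}T-n)\,d\nu .
\]
The Alexandrov Laplacian of a convex function is at most its distributional Laplacian. As $T$ is bounded, integration by parts gives $\int\operatorname{div}T\,d\nu\le\int\sca{\nabla\varphi,T}\,d\nu$.
\end{proof}

\begin{lem}\label{polar}
Let $\psi\in\C_n$ and suppose that $\rho$ is concentrated. Then every compact set $A$ with $\rho(A)\ge1/2$ satisfies
\[
n!\,|(\widehat A)^\circ|\le\exp\big(S(\nu)-n+Cn^{13/16}\big).
\]
\end{lem}

\begin{proof}
Let $h=h_{\widehat A}$ and $R=4n/t$. We have $\int e^{-h}=n!|(\widehat A)^\circ|$, and $h$ has mean $n$ under the probability density proportional to $e^{-h}$. By \eqref{inball}, $\{h\le2n\}\subset RB$. So Markov's inequality gives
\[
Z_1:=\int_{RB}e^{-h}\ge\tfrac12\,n!\,|(\widehat A)^\circ| .
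\]
Apply Lemma \ref{transport} to $\nu_1=e^{-h}\mathbf 1_{RB}/Z_1$. With $F=\dist(\cdot,\conv A)$, we obtain
\[
\log Z_1\le S(\nu)-n+\int\big(\sca{\nabla\varphi,T}-h(T)\big)d\nu\le S(\nu)-n+R\int F\,d\rho .
\]
The function $F$ is convex and $1$-Lipschitz, and it vanishes on a set of measure at least $1/2$. Hence $\int F\,d\rho\le\sqrt2\,\sigma$, and the lemma follows.
\end{proof}

\begin{prop}\label{product}
Let $\psi_0=\varphi_0^*\in\C_m$ be tame, with associated measures $\nu_0,\rho_0$, and assume that $S(\rho_0)$ is finite. Let $V$ be a lower semi-continuous convex function on $\R^m$ with $0<\int e^{-V}<\infty$ and $V\in L^2(\rho_0)$. Put
\[
\alpha=\frac1m\Big(\log\int e^{-V}+\int V\,d\rho_0\Big),\qquad \beta=\frac{S(\nu_0)}m-1,\qquad s_0=\frac{S(\rho_0)}m .
\]
Then there are convex bodies $L_n\subset\R^n$ of class $C^\infty_+$ such that, as $n\to\infty$,
\[
|L_n|\le e^{\alpha n+o(n)},\qquad n!\,|L_n^\circ|\le e^{\beta n+o(n)},\qquad n!\,\kmax(L_n)\le e^{(\beta-s_0)n+o(n)} .
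\]
If $V$ is even, they may be taken origin-symmetric.
\end{prop}

\begin{proof}
Write $n=mN+j$ with $0\le j<m$, and $x=(x_1,\dots,x_{N+1})\in(\R^m)^N\times\R^j$. Put
\[
\varphi(x)=\sum_{i\le N}\varphi_0(x_i)+\tfrac12|x_{N+1}|^2,\qquad W(x)=\sum_{i\le N}V(x_i)+\tfrac12|x_{N+1}|^2 .
\]
The measures associated with $\varphi^*$ are $\nu=\nu_0^{\otimes N}\otimes\gamma_j$ and $\rho=\rho_0^{\otimes N}\otimes\gamma_j$.

Let $X,X'$ be independent with law $\rho$, and let $F$ be convex and $1$-Lipschitz. The Efron-Stein inequality \cite{BLM} and convexity give
\[
\Var_\rho F\le\E\sum_i|\nabla_iF(X)|^2|X_i-X_i'|^2\le\E\max_i|X_i-X_i'|^2=O(n^{1/16}),
\]
because $\rho_0$ has a finite moment of order $32$. So $\rho$ is concentrated for large $n$. The compact convex set
\[
K=\Big\{x\in2nB:\ W(x)\le\int W\,d\rho+n^{3/4}\Big\}
\]
has measure $1-O(n^{-1/2})$, by Chebyshev's inequality. Proposition \ref{round}, with the value of $r$ given by Lemma \ref{polar}, yields bodies $L_n\subset(1+6\eps)\widehat K$ that satisfy the last two inequalities.

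It remains to bound $|\widehat K|$. Let $V_\delta(x)=\inf_z\big(V(z)+|x-z|^2/2\delta\big)$, and define $W_\delta$ in the same way. On $\widehat K$ we have $W_\delta\le\int W\,d\rho+n^{3/4}+t^2/2\delta$. So for fixed $\delta>0$,
\[
\log|\widehat K|\le\int W\,d\rho+\log\int e^{-W_\delta}+o(n)=\frac nm\Big(\int V\,d\rho_0+\log\int e^{-V_\delta}\Big)+o(n).
\]
As $\delta\to0$, $V_\delta$ increases to $V$, and $\int e^{-V_\delta}\to\int e^{-V}$ by dominated convergence.
\end{proof}

\subsection{Application to particular functions.}\label{sec:examples}

We use two families in dimension $m=1$, depending on a parameter $a>0$.

(i) Let $\varphi_0(y)=e^y-ay$. Then $\rho_0$ is the law of $\xi-a$, where $\xi$ has the Gamma distribution with parameter $a$. With $\Psi=\Gamma'/\Gamma$, we have
\[
S(\nu_0)=a-a\Psi(a)+\log\Gamma(a),\qquad S(\rho_0)=S(\nu_0)+\Psi(a).
\]
Take $V(x)=1+x/a$ for $x\ge-a$, and $V=+\infty$ elsewhere. Then $\alpha=1+\log a$ and $\beta-s_0=-1-\Psi(a)$. As $a\to0$, we have $\alpha+\beta\to1$.

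(ii) Let $\varphi_0(y)=2a\log\cosh(y/2a)$. Then $\rho_0$ is proportional to $(1-x^2)^{a-1}$ on $(-1,1)$. Take $V=0$ on $[-1,1]$ and $V=+\infty$ elsewhere, so that $\alpha=\log2$. For $a=1$, $\rho_0$ is uniform and $\nu_0$ is the logistic law, so $s_0=\log2$ and $\beta=1$. As $a\to0$, $\varphi_0$ tends uniformly to $|y|$, and $\alpha+\beta\to\log4$.

\begin{proof}[Proof of Theorem \ref{main}]
The bodies of Proposition \ref{product} satisfy
\[
\frac{\kmax(L_n)|L_n|^2}{|B|^2}\le\left(\frac{e^{2\alpha+\beta-s_0}}{2\pi}+o(1)\right)^n .
\]
Take example (i) with $a=2/3$. Since $\Psi(2/3)=-1.3182\ldots$, we get
\[
e^{2\alpha+\beta-s_0}=\tfrac49\,e^{1-\Psi(2/3)}<4.52<0.72\cdot2\pi .
\]
Example (ii) with $a=1$ gives symmetric bodies and $e^{2\alpha+\beta-s_0}=2e<0.87\cdot2\pi$. The inequality for $as_p$ follows from $as_p(L)\le n|L|\,\kmax(L)^\lam$ and $as_p(B)=n|B|$.
\end{proof}

\section{The best constant.}

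Throughout this section $\lam>1$ is fixed, $p=n\lam/(1-\lam)$, and $\theta=1-1/\lam\in(0,1)$.

\subsection{An entropy formula.}\label{sec:formula}

\begin{defn}
Let $c_\lam$ be the largest constant such that \eqref{funct} holds for all $n$ and all $\psi\in\C_n$. For a convex body $L$ of class $C^2_+$ with $0$ in its interior, put
\[
I_\lam(L)=\left[\frac{as_p(L)}{as_p(B)}\left(\frac{|L|}{|B|}\right)^{2\lam-1}\right]^{1/\lam},
\]
and let $b_n(\lam)$ be the infimum of $I_\lam(L)^{1/n}$ over such bodies in $\R^n$.
\end{defn}

Thus ellipsoids are extremal in $\R^n$ if and only if $b_n(\lam)=1$.

\begin{theo}\label{formula}
For every $\lam>1$,
\[
c_\lam=2\pi\lim_{n\to\infty}b_n(\lam)=\inf\Big(ZZ^*\,e^{\theta H(\rho\mid\mu)}\Big)^{1/m},
\]
where the infimum is over all $m\ge1$ and all tame $\psi\in\C_m$. Equivalently, $c_\lam$ is the largest constant for which \eqref{deficits} holds for all tame functions. The same is true for the constant $c_\lam^{\rm even}$, defined with even functions and origin-symmetric bodies.
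\end{theo}

\begin{proof}
Denote the infimum by $c'$. We show that
\[
c'\le c_\lam\le2\pi\liminf b_n(\lam)\le2\pi\limsup b_n(\lam)\le c' .
\]

Let $\psi\in\C_n$. The formula for the density of $\rho$ gives
\[
as_\lam(\psi)=Z^{1-\lam}(Z^*)^\lam\int(\rho/\mu)^\lam\,d\mu .
\]
If this is infinite, \eqref{funct} is trivial. If it is finite, then $\psi$ is tame by H\"older's inequality, because the log-concave measure $\mu$ has moments of all orders. Jensen's inequality with respect to $\rho$ then gives
\begin{equation}\label{jensen}
\big(as_\lam(\psi)Z^{2\lam-1}\big)^{1/\lam}\ge ZZ^*\,e^{\theta H(\rho\mid\mu)} .
\end{equation}
Hence $c_\lam\ge c'$.

Next let $L$ be of class $C^2_+$ and $\psi=\|\cdot\|_L^2/2$. This function belongs to $\C_n$ and is tame. We have $Z=(2\pi)^{n/2}|L|/|B|$, and $as_\lam(\psi)=(2\pi)^{n/2}as_p(L)/as_p(B)$ by \cite[Theorem 3]{CFGLSW}. So the left-hand side of \eqref{jensen} equals $(2\pi)^nI_\lam(L)$. Hence $2\pi b_n(\lam)\ge c_\lam$ for every $n$.

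Finally, $as_p(L)\le\kmax(L)^{\lam-1}\,n|L^\circ|$, which means that
\[
I_\lam(L)\le\frac{\kmax(L)^\theta\,|L^\circ|^{1-\theta}\,|L|^{1+\theta}}{|B|^2}.
\]
So, in the setting of Proposition \ref{product},
\begin{equation}\label{upper}
2\pi\limsup_{n\to\infty}b_n(\lam)\le\exp\big(\alpha+\beta+\theta(\alpha-s_0)\big).
\end{equation}
Let $\psi\in\C_m$ be tame with $H(\rho\mid\mu)<\infty$. We have $\psi\in L^2(\rho)$, because $\psi(\nabla\varphi)=\sca{y,\nabla\varphi}-\varphi$ and each of $y$, $\varphi$, $\nabla\varphi$ has all moments under $\nu$. By \eqref{id2}, $S(\rho)$ is finite. We may therefore take $\psi_0=V=\psi$ in Proposition \ref{product}. By \eqref{id1} and \eqref{id2},
\[
m(\alpha+\beta)=\log(ZZ^*),\qquad m(\alpha-s_0)=H(\rho\mid\mu).
\]
Thus \eqref{upper} gives $2\pi\limsup b_n(\lam)\le c'$.

The reformulation follows from $H(\rho\mid\mu)=\delta_{LS}-\delta_{BS}$. Every step preserves evenness.
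\end{proof}

\noindent{\bf Remark.} For a given function, \eqref{jensen} replaces a R\'enyi divergence of order $\lam$ by a relative entropy, and the loss can be infinite. The theorem says that nothing is lost in the dimension-free constant. It also shows that $\log c_\lam$ is a concave non-decreasing function of $\theta$.

\subsection{Comparison with the Mahler inequality.}\label{sec:mahler}

We use the following results of OpenAI. Every convex body with $0$ in its interior satisfies $n!|L||L^\circ|\ge(n+1)^{n+1}/n!\ge e^n$, and $n!|L||L^\circ|\ge4^n$ if $L$ is origin-symmetric \cite{OA1,OA2}. Every log-concave probability density $\mu$ on $\R^n$ with identity covariance satisfies $S(\mu)\ge n$ \cite{OA3}.

The next theorem shows that a function with small $H(\rho\mid\mu)$ cannot be close to extremal in the Mahler inequality. Note that $\frac12\log(2\pi e)=1.418\ldots$ exceeds both $1$ and $\log4=1.386\ldots$

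\begin{theo}\label{lower}
There are absolute constants $C,h_0>0$ with the following property. If $\psi\in\C_n$ is tame and $H(\rho\mid\mu)\le hn$ for some $0<h\le h_0$, then
\[
\log(ZZ^*)\ge\frac n2\log(2\pi e)-C\,h^{1/12}\,n .
\]
\end{theo}

\begin{proof}
Put $\epsilon=h^{1/12}$, $\delta=\epsilon^5$ and $q=\delta n$. Both $\log(ZZ^*)$ and $H(\rho\mid\mu)$ are additive under products and invariant under linear changes of variables. So we may assume that $n$ is large in terms of $h$, and that $\mu$ has identity covariance. Let $z$ be its barycenter.

\emph{Step 1: concentration of information.} Let $e^{-V}$ be a log-concave probability density on $\R^n$ with entropy $S$. By \cite{FMW}, for $|b|\le1/2$,
\[
\log\int e^{b(V-S)}e^{-V}\le-n\big(b+\log(1-b)\big)\le nb^2 .
\]
Take $b=\pm\sqrt h$ in the variational formula for relative entropy. It follows that
\begin{equation}\label{info}
H(\rho'\mid e^{-V})\le hn\quad\Longrightarrow\quad\Big|\int V\,d\rho'-S\Big|\le2\epsilon^6n .
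\end{equation}
In particular $\log Z+\int\psi\,d\rho\ge S(\mu)-2\epsilon^6n\ge n-2\epsilon^6n$. In view of \eqref{id1}, it suffices to prove that
\begin{equation}\label{goal2}
S(\nu)-n\ge\frac n2\log(2\pi)-\frac n2-C\epsilon n .
\end{equation}

\emph{Step 2: a Gaussian measure with few points removed.} Let $D$ be the $L_q$-centroid body of $\mu$, that is, $h_D(y)=\big(\int|\sca{x-z,y}|^qd\mu\big)^{1/q}$. We claim that
\begin{equation}\label{gauss}
\gamma_n(U)\ge e^{-C\epsilon n},\qquad\text{where }U=C_1\epsilon n\,D^\circ
\end{equation}
and $C_1$ is an absolute constant.

We apply Paouris' volume estimate \cite{Paouris} and Borell's lemma to the marginals of $\mu$ (see \cite[Chapter 5]{BGVV}). They show that every projection of $D$ of rank $k$ has volume at most $\big(C\max(\sqrt{q/k},q/k)\big)^k$. Put $R=\epsilon\sqrt n$. By the formulas of Steiner and Kubota,
\[
\frac{|D+RB|}{|RB|}\le1+\sum_{k=1}^n\binom nk\Big(\frac{C\sqrt q}{R}\sqrt{\frac nk}\Big)^k\le1+\sum_{k=1}^n\Big(\frac{C\epsilon n}k\Big)^{3k/2}\le e^{C\epsilon n}.
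\]
So $D$ is covered by $e^{C\epsilon n}$ translates of $2RB$. By the duality of metric entropy \cite{AMS}, $B$ is covered by $e^{C\epsilon n}$ translates of $CRD^\circ$. Since $\gamma_n(2\sqrt nB)\ge1/2$, and a translate of a symmetric convex set has no larger Gaussian measure than the set itself, \eqref{gauss} follows.

Let $\nu_1$ be $\gamma_n$ conditioned on $U$. By Lemma \ref{transport} there is a pair of random vectors $X,Y$, with laws $\rho$ and $\nu_1$, such that
\begin{equation}\label{couple}
S(\nu)-n\ge\frac n2\log(2\pi)+\frac12\E|Y|^2-C\epsilon n-\E\sca{X,Y}.
\end{equation}

\emph{Step 3: splitting $X$.} Let $N$ be a standard Gaussian vector independent of $(X,Y)$. Put
\[
\Theta=\sqrt\delta\,X+N,\qquad X_0=\E[X\mid\Theta],
\]
and let $J=S(\Theta)-S(N)$ be the mutual information of $X$ and $\Theta$. If $X$ is replaced by a vector with law $\mu$, then $\Theta$ gets a log-concave density $e^{-V}$, of entropy at most $\frac n2\log(2\pi e(1+\delta))$. The law of $\Theta$ has relative entropy at most $hn$ with respect to $e^{-V}$, and $S(\Theta)\le\E V(\Theta)$. So \eqref{info} gives
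\[
J\le\delta n/2+2\epsilon^6n .
\]
By \cite{GSV}, the derivative of $J$ with respect to $\delta$ is $\frac12\E|X-X_0|^2$, which is non-increasing in $\delta$. Therefore
\begin{equation}\label{mmse}
\E|X-X_0|^2\le2J/\delta\le n+4\epsilon n .
\end{equation}

Let $\rho_\Theta$ be the conditional law of $X$ given $\Theta$. Then $\E H(\rho_\Theta\mid\mu)=H(\rho\mid\mu)+J\le4q$. If $h_D(y)\le1$, Borell's lemma bounds the $L^k(\mu)$ norm of $\sca{x-z,y}$ by $\max(1,Ck/q)$ for every $k$. Expanding the exponential, we get $\int e^{cq\sca{x-z,y}}d\mu\le e^{Cq}$, and hence
\[
cq\sca{X_0-z,y}\le H(\rho_\Theta\mid\mu)+Cq .
\]
Taking the supremum over $y$ and then the expectation gives $\E\|X_0-z\|_D\le C$. Since $\E Y=0$ and $Y\in U$,
\[
\E\sca{X,Y}=\E\sca{X-X_0,Y}+\E\sca{X_0-z,Y}\le\frac12\E|X-X_0|^2+\frac12\E|Y|^2+C\epsilon n .
\]
Together with \eqref{couple} and \eqref{mmse}, this proves \eqref{goal2}.
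\end{proof}

\begin{cor}\label{bounds}
There is an absolute constant $c>0$ such that, for every $\lam>1$,
\[
e^{1+c\theta}\le c_\lam<4.52,\qquad 4\,e^{c\theta}\le c_\lam^{\rm even}\le2e .
\]
Moreover, $c_\lam\to e$ and $c_\lam^{\rm even}\to4$ as $\lam\to1$.
\end{cor}

\begin{proof}
By \eqref{upper} and Theorem \ref{formula}, $\log c_\lam\le\alpha+\beta+\theta(\alpha-s_0)$ for each example of Section \ref{sec:examples}. The same bound holds for $c_\lam^{\rm even}$ in example (ii). Since $\alpha\ge s_0$, the bound is at most $2\alpha+\beta-s_0$, which was computed in the proof of Theorem \ref{main}. Letting $\lam\to1$ and then $a\to0$ gives $\limsup c_\lam\le e$ and $\limsup c_\lam^{\rm even}\le4$.

For the lower bounds, choose $h_1\le h_0$ such that $\frac12\log(2\pi e)-Ch_1^{1/12}\ge1.4$. Let $L$ be of class $C^2_+$ and $\psi=\|\cdot\|_L^2/2$. By \eqref{jensen},
\[
\log\big((2\pi)^nI_\lam(L)\big)\ge\log(ZZ^*)+\theta H(\rho\mid\mu).
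\]
If $H(\rho\mid\mu)\le h_1n$, the right-hand side is at least $1.4\,n$ by Theorem \ref{lower}. Otherwise we use $ZZ^*=(2\pi)^n|L||L^\circ|/|B|^2$ and the Mahler inequality, which bound it below by $(1+\theta h_1)n-o(n)$. By Theorem \ref{formula}, $\log c_\lam\ge\min(1.4,\,1+\theta h_1)$. In the same way, $\log c_\lam^{\rm even}\ge\min(1.4,\,\log4+\theta h_1)$.
\end{proof}

\section{The case of an arbitrary convex body.}\label{sec:universal}

The mean of $\kappa_L$ with respect to the normalized cone measure of $L$ is $|L^\circ|/|L|$. Therefore
\begin{equation}\label{mean}
\kmax(L)\ge|L^\circ|/|L| .
\end{equation}
Equality means that $\kappa_L$ is constant, and by the Blaschke-Deicke theorem this happens only for ellipsoids. At the exponential scale, this rigidity disappears completely.

\begin{theo}\label{universal}
Let $K\subset\R^n$ be a convex body with centroid at $0$, and put $\Delta=Cn^{9/10}$, where $C$ is a suitable absolute constant. There is a convex body $L$ of class $C^\infty_+$, with $0$ in its interior, such that
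\[
|\conv(K\cup L)|\le e^{\Delta}\min(|K|,|L|)\qquad\text{and}\qquad\kmax(L)\le e^{\Delta}\,\frac{|L^\circ|}{|L|}.
\]
Consequently, for every $p\ge0$ and every $p<-n$,
\[
\left|\log\frac{as_p(L)}{n|L|^{1-\lam}|L^\circ|^\lam}\right|\le|\lam-1|\,\Delta .
\]
\end{theo}

\begin{proof}
The statement is invariant under linear maps. So we assume that the uniform measure on $K$ has identity covariance. Then $B\subset K\subset(n+1)B$ \cite{BGVV}. For bounded $n$ we may take $L=B$, so let $n$ be large. The constant in $\Delta$ may change from line to line.

We use two known estimates. First, a log-concave measure with covariance at most $2\,\mathrm{Id}$ has Poincar\'e constant at most $C\log n$ \cite{Klartag}. Secondly, the mean of $\|\cdot\|_K$ over $S^{n-1}$ is at most $C(\log n)^C/\sqrt n$ \cite{BK}. By the second estimate and the dual Sudakov inequality for $K\cap(-K)$, the ball $tB$ is covered by $\exp\big(Cn^{3/4}(\log n)^{C}\big)$ translates of $\eps K$. Hence
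\begin{equation}\label{thick}
|(1+6\eps)\widehat K|\le e^{\Delta}|K| .
\end{equation}

For $a\in[1/2,1]$, let $r(a)$ be the supremum of $|(\widehat A)^\circ|$ over all compact $A\subset K$ with $|A|\ge a|K|$. This function is non-increasing. The uniform measure on $K$ is concentrated, so \eqref{inball} gives $r(1/2)\le n^{Cn}r(1)$. By the pigeonhole principle there is $a\in[1/2+5\eps,1]$ such that
\[
r:=r(a-5\eps)\le r(a)\,e^{C\eps n\log n}.
\]
Choose a convex body $K_1\subset K$ with $|K_1|\ge a|K|$ and $|(\widehat{K_1})^\circ|\ge r(a)/2$. Let $\rho$ be the uniform measure on $K_1$. It is log-concave, and its density is at most twice that of the uniform measure on $K$. So its barycenter lies in $\sqrt2B$, its covariance is at most $2\,\mathrm{Id}$, and it is concentrated. Every $A\subset K_1$ with $\rho(A)\ge1-5\eps$ has volume at least $(a-5\eps)|K|$.

Proposition \ref{round} therefore gives a body $L\subset(1+6\eps)\widehat{K_1}$ with $\kmax(L)\le e^\Delta r/|K|$. The inclusion implies that $|L^\circ|\ge e^{-\Delta}r$. Thus
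\[
\kmax(L)\le e^{\Delta}\,|L^\circ|/|K| .
\]
With \eqref{mean}, this gives $|L|\ge e^{-\Delta}|K|$. On the other hand, $\conv(K\cup L)\subset(1+6\eps)\widehat K$. So \eqref{thick} yields the first two assertions.

For the last one, write $as_p(L)=\int\kappa_L^{\lam-1}h_L^{-n}\,du$. If $\lam>1$, this lies between $n|L|^{1-\lam}|L^\circ|^\lam$ and $\kmax(L)^{\lam-1}n|L^\circ|$, by \eqref{holder}. If $0\le\lam<1$, it lies between the same two numbers in the opposite order.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AKSW} S. Artstein-Avidan, B. Klartag, C. Sch\"utt and E. Werner, Functional affine-isoperimetry and an inverse logarithmic Sobolev inequality, \emph{J. Funct. Anal.} 262 (2012).

\bibitem{AMS} S. Artstein, V. Milman and S. Szarek, Duality of metric entropy, \emph{Ann. of Math.} 159 (2004).

\bibitem{BK} P. Bizeul and B. Klartag, Distances between non-symmetric convex bodies: optimal bounds up to polylog factors, preprint (2025).

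\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{BM} J. Bourgain and V. Milman, New volume ratio properties for convex symmetric bodies in $\R^n$, \emph{Invent. Math.} 88 (1987).

\bibitem{BGVV} S. Brazitikos, A. Giannopoulos, P. Valettas and B.-H. Vritsiou, \emph{Geometry of Isotropic Convex Bodies}, American Mathematical Society, 2014.

\bibitem{Brenier} Y. Brenier, Polar factorization and monotone rearrangement of vector-valued functions, \emph{Comm. Pure Appl. Math.} 44 (1991).

\bibitem{CFGLSW} U. Caglar, M. Fradelizi, O. Gu\'edon, J. Lehec, C. Sch\"utt and E. Werner, Functional versions of $L_p$-affine surface area and entropy inequalities, \emph{Int. Math. Res. Not.} (2016).

\bibitem{CW} U. Caglar and E. Werner, Divergence for $s$-concave and log concave functions, \emph{Adv. Math.} 257 (2014).

\bibitem{CK} D. Cordero-Erausquin and B. Klartag, Moment measures, \emph{J. Funct. Anal.} 268 (2015).

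\bibitem{Fox} D. J. F. Fox, Covolume products of invariant convex bodies and hyperbolic affine spheres, arXiv:2611.36372.

\bibitem{FMW} M. Fradelizi, M. Madiman and L. Wang, Optimal concentration of information content for log-concave densities, in \emph{High Dimensional Probability VII}, Birkh\"auser, 2016.

\bibitem{GHSW} O. Giladi, H. Huang, C. Sch\"utt and E. Werner, Constrained convex bodies with extremal affine surface areas, \emph{J. Funct. Anal.} 279 (2020).

\bibitem{GSV} D. Guo, S. Shamai and S. Verd\'u, Mutual information and minimum mean-square error in Gaussian channels, \emph{IEEE Trans. Inform. Theory} 51 (2005).

\bibitem{Klartag} B. Klartag, Logarithmic bounds for isoperimetry and slices of convex sets, \emph{Ars Inven. Anal.} (2023).

\bibitem{Lutwak} E. Lutwak, The Brunn-Minkowski-Firey theory II: affine and geominimal surface areas, \emph{Adv. Math.} 118 (1996).

\bibitem{McCann} R. McCann, A convexity principle for interacting gases, \emph{Adv. Math.} 128 (1997).

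\bibitem{OA1} OpenAI, The Mahler conjecture for general convex bodies, preprint (September 2026), github.com/openai/math.

\bibitem{OA2} OpenAI, The symmetric Mahler conjecture and its equality cases, preprint (September 2026), github.com/openai/math.

\bibitem{OA3} OpenAI, A sharp entropy bound and the simplex inequality for isotropic constants, preprint (October 2026), github.com/openai/math.

\bibitem{Paouris} G. Paouris, Concentration of mass on convex bodies, \emph{Geom. Funct. Anal.} 16 (2006).

\bibitem{PW} G. Paouris and E. Werner, Relative entropy of cone measures and $L_p$ centroid bodies, \emph{Proc. London Math. Soc.} 104 (2012).

\bibitem{Sa} F. Santambrogio, Dealing with moment measures via entropy and optimal transport, \emph{J. Funct. Anal.} 271 (2016).

\bibitem{SW} C. Sch\"utt and E. Werner, Surface bodies and $p$-affine surface area, \emph{Adv. Math.} 187 (2004).

\bibitem{Werner} E. Werner, R\'enyi divergence and $L_p$-affine surface area for convex bodies, \emph{Adv. Math.} 230 (2012).

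\bibitem{WY} E. Werner and D. Ye, New $L_p$ affine isoperimetric inequalities, \emph{Adv. Math.} 218 (2008).

\end{thebibliography}

\end{document}
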